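\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rhp}{Riemann--Hilbert problem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bff}{\mathbf f}
\newcommand{\w}{{\sf w}}

\title{On moment determinants on Riemann surfaces and their integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

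\begin{abstract}
Desiraju, Lasic Latimer and Roffelsen showed that, for the constant weight, the Hankel determinants of the even elliptic orthogonal polynomials are tau-functions of Painlev\'e VI. We remove the restrictions on the parity, the weight and the genus. For every semiclassical weight on a compact Riemann surface, the moment determinant is an isomonodromic tau-function up to an explicit factor. Irregular singularities and hard edges are allowed, and the moduli of the surface are among the times. On a torus, the determinant gives both the tau-function and the Calogero--Moser coordinate of a $2\times2$ system. For the constant weight, we deduce that the recurrence coefficients of the full family solve Painlev\'e VI, and we count the zeros of the determinants in every Farey triangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weight on the complex plane is called semiclassical if its logarithmic derivative is rational. The Hankel determinants of such weights are isomonodromic tau-functions, which explains why Painlev\'e equations govern so many random matrix models. This principle goes back to \cite{FIK,Magnus}, and it was established in general by Bertola, Eynard and Harnad \cite{BEH,Bertola09}.

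Orthogonality has since been carried over to curves of positive genus. Bertola \cite{Bertola21} gave a Riemann--Hilbert problem (RHP) and a Heine formula in every genus, and related the moment determinants to the KP hierarchy. Desiraju, Lasic Latimer and Roffelsen \cite{DLR} introduced elliptic orthogonal polynomials (EOPs) on $\mathbb T=\mathbb C/\Lambda$, $\Lambda=\mathbb Z+\tau\mathbb Z$. These come from orthogonalising
\[
\mathcal E_{2k}=\wp^k,\qquad \mathcal E_{2k+3}=-\tfrac12\wp'\wp^k\qquad(k\geq0)
\]
against a weight $\w$ on $\gamma=[\frac\tau2,\frac\tau2+1]$. The EOP of degree $n$ exists and is unique when
\begin{equation}\label{eq:Dn}
D_n=\det\Big(\int_\gamma\mathcal E_i\,\mathcal E_j\,\w\,dz\Big)_{i,j\in\{0,2,3,\dots,n-1\}}
\end{equation}
is nonzero. For $\w\equiv1$, this determinant splits into an even and an odd Hankel determinant, and \cite[Theorem 5.2]{DLR} identifies the even one with a tau-function of Painlev\'e VI. That paper proposes more general weights and higher genus as further problems. Recurrence relations, Christoffel--Darboux formulas and interlacing for general weights were obtained in \cite{DL,AMF}. To our knowledge, the link between these determinants and isomonodromy has remained confined to cases in which $x=\wp(z)$ reduces the problem to ordinary polynomials.

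In this paper, we establish the link in general. Let $X$ be a compact Riemann surface of any genus. Let $\w$ be a weight on $X$ with meromorphic logarithmic derivative, and let $D$ be the determinant of its moments along a combination of arcs. The RHP, pushed forward along a covering $X\to\mathbb{CP}^1$, gives an isomonodromic system. We prove that its Jimbo--Miwa--Ueno tau-function is
\[
\T_{\rm JMU}=\frac{\kappa_1\kappa_2}{\T_B}\,D.
\]
Here $\T_B$ is the Bergman tau-function of the covering, and $\kappa_1,\kappa_2$ are explicit expressions in theta functions and prime forms that do not depend on the contour. Theorem 5.2 of \cite{DLR} is a special case with $X=\mathbb{CP}^1$.

In genus one we do not need a covering. Twisting the polynomials by a flat line bundle with parameter $\rho$, we find that the normalised determinant is
\[
Z(\rho)=\T\,\theta(Q+\rho)\,\theta(Q-\rho),
\]
where $\T$ is the tau-function and $Q$ the Calogero--Moser coordinate of a $2\times2$ system on $\mathbb T$. Setting $\rho=0$ gives \eqref{eq:Dn}, with no symmetry assumption on $\w$. Two consequences concern the constant weight. The recurrence coefficient $\alpha_n$ of \cite[Theorem 3.2]{DLR} equals $-\wp(Q)$ for a solution $Q$ of Painlev\'e VI. Moreover, $D_n$ has exactly $\lfloor(n-1)^2/4\rfloor$ zeros in each Farey triangle without a vertex at $\infty$, and no other zeros. This settles the question, raised by the numerics in \cite{DLR}, of whether the zeros accumulate on the real line.

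Several ideas are borrowed. The multiple integral that we use is of Dotsenko--Fateev type \cite{DF}, and it appears for orthogonal sections in \cite{Bertola21}. Korotkin \cite{Korotkin} built solutions on the sphere from Szeg\H{o} kernels and computed their tau-functions by Rauch formulas. In the Fuchsian case, his result corresponds to a determinant of size zero. The factorisation in $\rho$, and the form of the kernel on the torus, were found for partition functions and Fredholm determinants in \cite{BDGT,DDG}. Mano \cite{Mano} obtained special isomonodromic solutions on elliptic curves from single integrals. For the related subject of integrable kernels on Riemann surfaces, see \cite{BR}.

\subsection{Outlook}
We leave the following questions open.
\begin{enumerate}
\item In genus $g\geq2$ our tau-function is that of a system on the sphere, although the variational formula behind it concerns a $2\times2$ kernel on $X$. It remains to compare this formula with Krichever's Hamiltonians \cite{Krichever}.
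\item We count the zeros of $D_n$ but do not find their limiting distribution as $n\to\infty$.
\end{enumerate}

\subsection{Outline}
Section \ref{sec:rhp} introduces the weights and solves the RHP. In Section \ref{sec:general} we compute the variation of the determinant and prove the main result, Theorem \ref{thm:main}. Section \ref{sec:torus} treats the torus, in Theorem \ref{thm:torus} and Corollary \ref{cor:EOP}. In Section \ref{sec:PVI} we derive Painlev\'e VI in Theorem \ref{thm:PVI} and count zeros in Theorem \ref{thm:zeros}. Appendix \ref{app} collects the facts on theta functions that we use.

\section{Riemann--Hilbert problems and moments}\label{sec:rhp}

In this section, we write semiclassical weights in a form suited to deformation. We then express their moment determinants as multiple integrals and solve the associated RHP.

\subsection{Weights and contours}
Let $X$ have genus $g\geq0$. We work with a coordinate $x$ of one of two kinds.
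\begin{itemize}
\item[(S)] $x:X\to\mathbb{CP}^1$ has degree $d$. Its critical points $r_l$ are simple, and its critical values $\lambda_l$ are finite and distinct.
\item[(T)] $X=\mathbb T$ and $x=z$.
\end{itemize}
We write $x_p=x(p)$ and represent half-differentials by their coefficients with respect to $\sqrt{dx}$. The prime form $E$, the Abel map $\A$ and the theta functions $\theta[e]$ are recalled in Appendix \ref{app}.

Fix $N\geq1$, characteristics $e_1,e_2\in\mathbb C^{2g}$, and finitely many marked points $a_j$ with distinct finite coordinates $\xi_j=x(a_j)$. In case (S), we require $\xi_j\neq\lambda_l$. A generic function of large degree meets these requirements on any pointed surface. For $k=1,2$, let
\[
\Theta_{kj}=m_{kj}\log(x-\xi_j)+\sum_{i=1}^{n_j}\frac{t_{kji}}{(x-\xi_j)^i},\qquad \sum_jm_{kj}=-N.
\]
We call $a_j$ Fuchsian if $n_j=0$, and irregular otherwise. Define
\[
\mu_k(f)=\sum_j\res_{a_j}f\,d\Theta_{kj},\qquad
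\psi_k(p)=e^{\mu_k(\log E(p,\cdot))},\qquad
\Upsilon_k=e^{\frac12(\mu_k\otimes\mu_k)(\log E)}.
\]
In $\Upsilon_k$, we replace $E(p,q)$ by $E(p,q)/(x_p-x_q)$ when both arguments lie at the same marked point. Near $a_j$, the function $\psi_ke^{-\Theta_{kj}}$ is holomorphic and nonzero. If all the points are Fuchsian, then $\psi_k=\prod_jE(\cdot,a_j)^{m_{kj}}$ and $\Upsilon_k$ is a constant multiple of $\prod_{i<j}E(a_i,a_j)^{m_{ki}m_{kj}}$.

For $\bp=(p_1,\dots,p_N)$, put $u=\mu_k(\A)+\sum_i\A(p_i)$ and
\begin{align*}
F_k(\bp)&=\Upsilon_k\prod_{1\leq i<j\leq N}E(p_i,p_j)\prod_{i=1}^N\psi_k(p_i)\;\theta[e_k](u),\\
F_k(p_0,\bp;q)&=\Upsilon_k\,\frac{\prod_{0\leq i<j\leq N}E(p_i,p_j)}{\prod_{i=0}^NE(q,p_i)}\,
\frac{\prod_{i=0}^N\psi_k(p_i)}{\psi_k(q)}\;\theta[e_k]\big(u+\A(p_0)-\A(q)\big).
\end{align*}
By the automorphy of $E$ and $\theta$, these are half-differentials in each variable, and continuation in $p_i$ along a loop multiplies them by a constant. These multipliers depend only on $e_k$ and the exponents $m_{kj}$. The multipliers in $q$ are their inverses.

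Let $V_k$ be the space of half-differentials $f$ with the multipliers of $F_k$, such that $f$ is holomorphic away from the marked points and $fe^{-\Theta_{kj}}$ is holomorphic at $a_j$. These are the sections of a line bundle of degree $g-1+N$. We assume that $\dim V_k=N$, which is automatic for $N\geq g$. By Riemann's vanishing theorem, this is equivalent to $F_k\not\equiv0$.

A contour is a finite combination $\gamma=\sum_ic_i\gamma_i$, $c_i\in\mathbb C$, of oriented arcs that begin and end at marked points and otherwise avoid them. Each arc carries a choice of branch, and constants arising from a change of branch are absorbed into the $c_i$. An arc may end at a Fuchsian point if $\Re(m_{1j}+m_{2j})>-1$. It may end at an irregular point if $t_{1jn_j}+t_{2jn_j}\neq0$ and it arrives along a ray inside a sector where $e^{\Theta_{1j}+\Theta_{2j}}$ decays. A hard edge is a marked point with $\Theta_{kj}=0$. Closed contours and twisted cycles are included by marking their junctions in the same way.

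Let $\bff_k$ be a column vector whose entries form a basis of $V_k$. The moment matrix and its determinant are
\[
M=\int_\gamma\bff_1\bff_2^{\,T}dx,\qquad D=\det M.
\]

\begin{lemma}\label{lem:weights}
Let $\w\,dx$ be a multivalued one-form on $X$ with $d\log\w$ meromorphic. Let $\mathcal D_1,\mathcal D_2$ be nonspecial divisors of degree $g-1+N$, and let $(\varepsilon_{ki})_i$ be a basis of $H^0(\mathcal D_k)$. The data above can be chosen so that $D=\det\big(\int_\gamma\varepsilon_{1i}\varepsilon_{2j}\w\,dx\big)$.
\end{lemma}
\begin{proof}
Let $\varphi=\sqrt\w$. Mark the zeros and singularities of $\varphi\sqrt{dx}$, the points of $\mathcal D_1,\mathcal D_2$ and the ends of the arcs. Let $\Theta_{kj}$ be the singular part of $\log\varphi-\mathcal D_k(a_j)\log(x-\xi_j)$. The exponents add up to $(g-1)-\deg\mathcal D_k=-N$. Choose $e_k$ so that $F_k$ and $\varphi$ have the same multipliers along the $2g$ basic cycles. Then $V_k=\varphi\,H^0(\mathcal D_k)$.
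\end{proof}

The determinant \eqref{eq:Dn} is the case $\mathcal D_1=\mathcal D_2=N\cdot[0]$ with $N=n-1$. Divisors with additional anchor points give the determinants of \cite{Bertola21,AMF}.

\subsection{The determinant as a multiple integral}
Choose a generic $N$-tuple $\mathbf o$ off $\gamma$, so that $F_k(\mathbf o)\neq0$, and set
\begin{equation}\label{eq:kappa}
\kappa_k=\frac{F_k(\mathbf o)}{\det(\bff_k(o_1),\dots,\bff_k(o_N))},\qquad
\Cc_k(s,q)=\frac{F_k(s,\mathbf o;q)}{F_k(\mathbf o)}.
\end{equation}
The Cauchy kernel $\Cc_k(s,q)$ equals $(x_q-x_s)^{-1}+O(1)$ near the diagonal. Apart from this pole, it satisfies the conditions defining $V_k$ in the variable $s$.

\begin{lemma}\label{lem:heine}
The factor $\kappa_k$ is independent of $\mathbf o$, and
\begin{equation}\label{eq:dets}
F_k(\bp)=\kappa_k\det\big(\bff_k(p_i)^T\big)_{i=1}^N,\qquad
F_k(p_0,\bp;q)=\kappa_k\det\big(\Cc_k(p_i,q),\ \bff_k(p_i)^T\big)_{i=0}^N.
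\end{equation}
Consequently,
\begin{equation}\label{eq:Z}
Z:=\kappa_1\kappa_2D=\frac1{N!}\int_{\gamma^N}F_1(\bp)F_2(\bp)\,dx_{p_1}\cdots dx_{p_N}.
\end{equation}
\end{lemma}
\begin{proof}
The function $F_k(\bp)$ is antisymmetric and lies in $V_k$ in each variable, so it is a multiple of the first determinant. Similarly, $F_k(p_0,\bp;q)$ lies in the top exterior power of $V_k\oplus\mathbb C\,\Cc_k(\cdot,q)$. The constant is found by comparing residues at $p_0=q$. Andr\'eief's identity gives \eqref{eq:Z}.
\end{proof}

\subsection{The Riemann--Hilbert problem}
Let $U_j$ be a small disc around $a_j$, and put $\Theta_j=\diag(\Theta_{1j},-\Theta_{2j})$. The local model at $a_j$ is
\[
\Phi_j=\begin{pmatrix}1&h_j\\0&1\end{pmatrix}e^{\Theta_j},\qquad
h_j(q)=\int_{\gamma\cap U_j}\frac{e^{\Theta_{1j}(s)+\Theta_{2j}(s)}}{x_q-x_s}\,dx_s .
\]
At an irregular point, $h_j$ has an asymptotic power series, the same in all sectors. At a Fuchsian point, put $m=m_{1j}+m_{2j}$. Then $h_j$ is a holomorphic function plus a multiple of $(x-\xi_j)^m$, or of $(x-\xi_j)^m\log(x-\xi_j)$ if $m\in\mathbb Z$. In all cases $\Phi_j'\Phi_j^{-1}$ has no jump, and it has a pole of order at most $n_j+1$. At a junction of a twisted cycle the logarithm cancels, and the marked point can be forgotten.

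\begin{rhp}\label{rhp}
Find a $2\times2$ matrix $K(p,q)$, a half-differential in each variable, with the following properties.
\begin{itemize}
\item It is analytic away from $\gamma$, the marked points and the diagonal. In $q$, its first column has the multipliers of $V_1$ and its second column the inverse multipliers of $V_2$. In $p$, its rows have the inverses of these multipliers.
\item Across $\gamma_i$, $K_+=K_-W_i$ in $q$ and $K_+=W_i^{-1}K_-$ in $p$, where $W_i=\left(\begin{smallmatrix}1&-2\pi\mathrm i\,c_i\\0&1\end{smallmatrix}\right)$.
\item As $q\to p$, $K(p,q)=(x_p-x_q)^{-1}I+O(1)$.
\item The matrices $K(p,q)\Phi_j(q)^{-1}$ and $\Phi_j(q)K(q,p)$ are holomorphic in $q$ at $a_j$.
\end{itemize}
\end{rhp}

\begin{proposition}\label{prop:rhp}
RHP \ref{rhp} is solvable if and only if $D\neq0$. In that case, the solution is unique, and a row vector that satisfies the conditions in $q$ and has no pole must vanish. Moreover,
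\begin{equation}\label{eq:diagK}
\begin{aligned}
Z\,K_{11}(p,q)&=\frac1{N!}\int_{\gamma^N}F_1(q,\bp;p)F_2(\bp)\prod_idx_{p_i},\\
Z\,K_{22}(p,q)&=-\frac1{N!}\int_{\gamma^N}F_1(\bp)F_2(p,\bp;q)\prod_idx_{p_i},
\end{aligned}
\end{equation}
and $ZK$ extends holomorphically to the parameters at which $D=0$.
\end{proposition}
\begin{proof}
Let $D\neq0$ and define
\begin{align*}
K_{21}(p,q)&=\bff_2(p)^TM^{-1}\bff_1(q),\\
K_{11}(p,q)&=\Cc_1(q,p)-\int_\gamma\Cc_1(s,p)K_{21}(s,q)\,dx_s,\\
K_{i2}(p,q)&=\int_\gamma K_{i1}(p,s)\,\Cc_2(s,q)\,dx_s-\delta_{i2}\,\Cc_2(p,q)\qquad(i=1,2).
\end{align*}
Substitution shows that $K_{12}(p,q)=-\int_\gamma\Cc_1(s,p)K_{22}(s,q)\,dx_s$ as well.

The kernel $K_{21}$ reproduces $V_1$ and $V_2$. Hence $K$ is unchanged when an element of $V_k$ is added to $\Cc_k(\cdot,q)$. It therefore does not depend on $\mathbf o$, and it has no poles at the $o_i$. The multipliers and the pole on the diagonal are those of the $\Cc_k$ and $\bff_k$, and the jumps follow from the Plemelj formula.

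Near $a_j$ we have $K_{i1}(p,s)=e^{\Theta_{1j}(s)}k_i(s)$ with $k_i$ holomorphic, and
\[
e^{\Theta_{2j}(q)-\Theta_{2j}(s)}\,\Cc_2(s,q)-(x_q-x_s)^{-1}
\]
is holomorphic in both variables. Writing $k_i(s)=k_i(q)+(k_i(s)-k_i(q))$, we see that $e^{\Theta_{2j}}K_{i2}-h_jk_i$ is holomorphic. This is the local condition on $K(p,q)$. The condition on $K(q,p)$ follows in the same way from the formulas for the first row.

Equation \eqref{eq:diagK} follows from \eqref{eq:dets} and Andr\'eief's identity. The entries of $DK$ are, up to sign, bordered determinants of $M$, which gives the holomorphic extension.

Suppose that a solution $K$ exists and that $r$ is a row as in the statement. Then $r(q)K(q,p)\,dx_q$ is a single-valued meromorphic one-form. Its only pole is at $q=p$, with residue $r(p)$, so $r=0$. This proves uniqueness. If $D=0$, some nonzero $f\in V_1$ is orthogonal to $V_2$. Then $\big(f,\int_\gamma f(s)\Cc_2(s,\cdot)\,dx_s\big)$ is a nonzero row without poles, so there is no solution.
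\end{proof}

\section{The linear problem and the tau-function in any genus}\label{sec:general}

In this section, we deform the surface and the weight while keeping the exponents $m_{kj}$, the characteristics $e_k$ and the coefficients $c_i$ fixed. The times are the $\xi_j$, the $t_{kji}$, and the $\lambda_l$ in case (S) or $\tau$ in case (T). We write $\delta$ for the differential in the times at fixed $x$.

In case (S) with $d\geq g$, these times induce all infinitesimal deformations of the pointed surface, because $H^1(X,x^*T\mathbb{CP}^1)=0$. In case (T), we fix a simple closed curve $\Gamma$ homotopic to $[0,1]$, and represent the marked points in the open strip between $\Gamma$ and $\Gamma+\tau$.

\subsection{Variation of the determinant}
Let $G(p,q)=(x_p-x_q)K(p,q)$ and
\[
J(q)=\partial_qG\big|_{p=q},\qquad T(q)=-\tfrac12\tr\partial_p\partial_qG\big|_{p=q}.
\]
Since the jumps are constant, $K$ continues analytically across $\gamma$. Moving $p$ and $q$ together around a loop or across $\gamma$ conjugates $G$ by a constant matrix. Hence $T$ is single-valued and has no jump. Put
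\[
\omega_j=\res_{a_j}T\,dx\;\delta\xi_j\quad(a_j\text{ Fuchsian}),\qquad
\omega_j=-\res_{a_j}\tr(J\,\delta\Theta_j)\,dx\quad(a_j\text{ irregular}).
\]
The last residue is taken in the asymptotic series of the diagonal entries of $J$. We denote the Bergman projective connection in the coordinate $x$ by $S_B$.

\begin{proposition}\label{prop:var}
Wherever $D\neq0$,
\[
\delta\log Z=\sum_j\omega_j+
\begin{cases}
\displaystyle\sum_l\res_{r_l}\big(T-\tfrac16S_B\big)dx\;\delta\lambda_l&\text{in case (S)},\\[3mm]
\displaystyle\frac{\delta\tau}{2\pi\mathrm i}\oint_\Gamma\big(T-\tfrac16S_B\big)dz&\text{in case (T)}.
\end{cases}
\]
\end{proposition}
\begin{proof}
We first simplify the contour. Add a Fuchsian point off $\gamma$ with zero exponents, so that the other exponents can be varied freely. All arcs end at marked points, so $\gamma$ remains admissible when the exponents and characteristics are perturbed. Both sides of the identity are continuous under this perturbation. We may therefore assume that $m=m_{1j}+m_{2j}\notin\mathbb Z$ at every Fuchsian endpoint. In case (T), we may also assume that the multiplier $\chi$ of $\bff_1\bff_2^T$ along $\Gamma$ is not $1$.

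By Cauchy's theorem, a segment ending at a Fuchsian point can now be replaced by a small circle with coefficient $\pm(e^{2\pi\mathrm im}-1)^{-1}$. Likewise, a segment crossing $\Gamma$ can be replaced by two loops parallel to $\Gamma$, one on each side, with coefficients $\pm(1-\chi)^{-1}$. These replacements do not change $Z$. They change $K$ only in the enclosed regions, so they do not change $T$.

After a further small deformation, $\gamma$ avoids the Fuchsian points and the critical points and poles of $x$. In case (T), it lies in the strip. It is a twisted cycle except for ends at irregular points, where the integrand vanishes to infinite order. We may thus differentiate \eqref{eq:Z} under the integral sign, at fixed $x_{p_i}$.

Next we vary the integrand. Fix $k$ and a generic $\bp$. Let $\nu$ be $\mu_k$ plus a unit mass at each $p_i$, so that $\nu$ has total mass zero. Put $u=\nu(\A)$ and $U(q)=\nu(\log E(q,\cdot))$, and write $\theta=\theta[e_k]$. Up to a constant factor,
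\[
F_k(\bp)=e^{\frac12(\nu\otimes\nu)(\log E)}\,\theta(u),
\]
with the diagonal terms regularised as in $\Upsilon_k$. Furthermore,
\[
G_k(p,q):=(x_p-x_q)\frac{F_k(q,\bp;p)}{F_k(\bp)}
=\frac{x_p-x_q}{E(p,q)}\,e^{U(q)-U(p)}\,\frac{\theta(u+\A(q)-\A(p))}{\theta(u)}.
\]
Let $\nabla=\A'(q)\cdot\partial_u$. By \eqref{eq:Eexp}, the diagonal values of $\partial_qG_k$ and $-\frac12\partial_p\partial_qG_k$ are
\begin{equation}\label{eq:JT}
J_k=U'+\frac{\nabla\theta}\theta,\qquad
T_k=\tfrac12U'^2+U'\frac{\nabla\theta}\theta+\frac{\nabla^2\theta}{2\theta}+\frac{S_B}{12}.
\end{equation}

Varying the data at $a_j$ gives $\delta\mu_k(f)=-\res_{a_j}\delta\Theta_{kj}\,df$. The regularisation removes $\Theta_{kj}$ from $U$, so
\[
\delta\log F_k=-\res_{a_j}\delta\Theta_{kj}\,(J_k-\Theta_{kj}')\,dx=-\res_{a_j}\delta\Theta_{kj}\,J_k\,dx .
\]
The second equality holds because a product of two polar parts has no residue. At a Fuchsian point this is $\frac12\res_{a_j}J_k^2\,dx\,\delta\xi_j$. It equals $\res_{a_j}T_k\,dx\,\delta\xi_j$, since $T_k-\frac12J_k^2$ is holomorphic there.

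For the remaining times, let $(\partial,\mathcal R)$ be $(\partial_{\lambda_l},\res_{r_l})$ or $(\partial_\tau,\frac1{2\pi\mathrm i}\oint_\Gamma)$. Since $\nu$ has mass zero, Lemma \ref{lem:rauch} gives
\[
\partial\,\tfrac12(\nu\otimes\nu)(\log E)=\mathcal R\big(\tfrac12U'^2dx\big),\qquad \partial u=\mathcal R(U'\A'dx).
\]
By the heat equation, the variation of the period matrix adds $\mathcal R(\nabla^2\theta\,dx)/(2\theta)$ to $\partial\log\theta$. Comparing with \eqref{eq:JT}, we obtain
\[
\partial\log F_k=\mathcal R\big((T_k-\tfrac1{12}S_B)\,dx\big).
\]

Finally we average. Let $\langle\cdot\rangle$ denote integration over $\gamma^N$ against $F_1F_2/(N!\,Z)$. By \eqref{eq:diagK}, we have $G_{11}(p,q)=\langle G_1(p,q)\rangle$ and $G_{22}(p,q)=\langle G_2(q,p)\rangle$. Hence
\begin{equation}\label{eq:avg}
J_{11}=\langle J_1\rangle,\qquad J_{22}=-\langle J_2\rangle,\qquad T=\langle T_1+T_2\rangle .
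\end{equation}
The residues and the integral over $\Gamma$ commute with the average whenever they are taken away from $\gamma$. At an irregular endpoint, let $q\to a_j$ in a sector disjoint from $\gamma$, so that $|x_q-x_{p_i}|\geq c\,|x_{p_i}-\xi_j|$ for some $c>0$. The expansion of $(x_q-x_{p_i})^{-1}$ in powers of $x_q-\xi_j$ can then be integrated term by term, because the integrand vanishes to infinite order at $p_i=a_j$. So the formal residue also commutes with the average. As $\delta\log Z=\langle\delta\log F_1+\delta\log F_2\rangle$, the proposition follows.
\end{proof}

\subsection{The Jimbo--Miwa--Ueno tau-function}
Consider an isomonodromic system $\Psi'=A\Psi$ on the sphere that is regular at $\infty$. Its tau-function is defined by \cite{JMU}
\begin{equation}\label{eq:JMU}
\delta\log\T_{\rm JMU}=\sum_{v\text{ Fuchsian}}\tfrac12\res_v\tr A^2\,dy\;\delta v
-\sum_{v\text{ irregular}}\res_v\tr\big(\widehat G_v^{-1}\widehat G_v'\,\delta\Theta_v\big)\,dy ,
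\end{equation}
where $\widehat G_ve^{\Theta_v}$ is the formal solution at $v$. We also use this formula when $\Theta_v$ has repeated entries, as it does below. The Bergman tau-function $\T_B$ of the covering $x$ is the nowhere vanishing solution of
\begin{equation}\label{eq:TB}
\partial_{\lambda_l}\log\T_B=-\tfrac16\res_{r_l}S_B\,dx .
\end{equation}
It was constructed, and expressed in theta functions, in \cite{KK04,KK06}.

In case (S), let $q_1(y),\dots,q_d(y)$ be the preimages of $y$. Fix a regular value $y_0$, and define the $2d\times2d$ matrices
\[
\mathbb G(y,y')=\Big((y-y')\,K\big(q_i(y),q_j(y')\big)\Big)_{i,j=1}^d,\qquad \Psi(y)=\mathbb G(y_0,y).
\]

\begin{theorem}\label{thm:main}
Let $X$ have any genus, and let the weight and the contour be as in Section \ref{sec:rhp}. Wherever $D\neq0$, the matrix $A=\Psi'\Psi^{-1}$ is rational. It has simple poles at the $\lambda_l$, poles of order at most $n_j+1$ at the $\xi_j$, and no other singularities. The monodromy and Stokes matrices and the exponents of $\Psi$ do not depend on the times. Up to a constant factor,
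\[
\T_{\rm JMU}=\frac{\kappa_1\kappa_2}{\T_B}\,D,
\]
with $\kappa_1,\kappa_2$ given by \eqref{eq:kappa}.
\end{theorem}
\begin{proof}
By RHP \ref{rhp}, $K(p,q)K(q,p')\,dx_q$ is a single-valued meromorphic one-form in $q$. Its only poles are at $p$ and $p'$, with residues $-K(p,p')$ and $K(p,p')$. Its trace under $x$ is a rational one-form with these residues and no other poles, so
\[
\sum_iK(p,q_i(y))\,K(q_i(y),p')=K(p,p')\,\frac{x_p-x_{p'}}{(x_p-y)(y-x_{p'})}.
\]
This says that $\mathbb G(y',y)\mathbb G(y,y'')=\mathbb G(y',y'')$. Since $\mathbb G(y,y)=I$, the matrix $\Psi$ is invertible and
\begin{equation}\label{eq:GPsi}
\mathbb G(y,y')=\Psi(y)^{-1}\Psi(y').
\end{equation}

Continuation along a loop permutes the block columns of $\Psi$. It also multiplies them by products of the $W_i^{\pm1}$, the multipliers, and roots of unity coming from $\sqrt{dx}$. These matrices do not depend on the times, and $A$ is single-valued.

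Near $\xi_j$, the local conditions on $\Psi$ and on $\Psi^{-1}=\mathbb G(\cdot,y_0)$ show that $\Psi=H\,(\Phi_j\oplus I)\,C$, with $H$ holomorphic and invertible and $C$ constant. Thus the Stokes matrices are given by the $W_i$, and $A$ has a pole of order at most $n_j+1$. Near $r_l$, a half-differential is $(x-\lambda_l)^{-1/4}$ times a holomorphic function of $(x-\lambda_l)^{1/2}$. Separating even and odd parts gives the same form for $\Psi$, with local model $(y-\lambda_l)^{\diag(-\frac14,-\frac14,\frac14,\frac14,0,\dots,0)}$. At the poles of $x$ we have $K=O(1/x)$, so $\Psi$ and $\Psi^{-1}$ are holomorphic at $\infty$. This proves the statements about $A$.

Differentiating \eqref{eq:GPsi} on the diagonal, we find that $\Psi^{-1}\Psi'$ has diagonal blocks $J(q_i(y))$, and that
\[
\tfrac12\tr A(y)^2=\sum_iT(q_i(y)).
\]
At an irregular point, the diagonal of $\Psi^{-1}\Psi'$, for the local branch of $\Psi$, is asymptotic to that of $\widehat G^{-1}\widehat G'+(\Theta_j\oplus0)'$. The last term does not contribute to $\omega_j$. The right-hand side of \eqref{eq:JMU} is therefore $\sum_j\omega_j+\sum_l\res_{r_l}T\,dx\,\delta\lambda_l$. By Proposition \ref{prop:var} and \eqref{eq:TB}, this equals $\delta\log(Z/\T_B)$.
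\end{proof}

\begin{remark}
For $g=0$ and $d=1$ we have $\T_B=1$, and we are in the setting of \cite{BEH}. Take exponents $-\frac14$ at $0,1,t$ and $\frac34-N$ at a fourth point, and send that point to $\infty$. We obtain
\[
\T_{\rm JMU}=\big(t(1-t)\big)^{1/8}\det\Big(\int_0^t\frac{x^{i+j}\,dx}{\sqrt{x(x-1)(x-t)}}\Big)_{i,j=0}^{N-1}.
\]
After the affine change of variable from $x$ to $\wp$, this is \cite[Theorem 5.2]{DLR}.
\end{remark}

\section{The linear problem on the torus}\label{sec:torus}

In this section, we construct a $2\times2$ system on $\mathbb T$ itself and apply it to the EOPs. Let $\theta$ now denote the odd Jacobi theta function, and put
\[
E(z)=\frac{\theta(z)}{\theta'(0)},\qquad
\ell(v,z)=\frac{E(z+v)}{E(z)E(v)},\qquad
\vartheta(u)=e^{\pi\mathrm ib^2\tau+2\pi\mathrm ibu}\,\theta(u+b\tau+b'),
\]
where $b,b'\in\mathbb C$. The function $\ell(v,\cdot)$ is $1$-periodic, acquires the factor $e^{-2\pi\mathrm iv}$ under $z\mapsto z+\tau$, and has residue $1$ at $0$. Also $\ell(v,z)\ell(-v,z)=\wp(z)-\wp(v)$. We will use repeatedly that, for $v\notin\Lambda$, an entire function with the multipliers of $\ell(v,\cdot)$ vanishes.

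\subsection{The tau-function and the Calogero--Moser coordinate}
Take $\Theta_{1j}=\Theta_{2j}$, and drop the index $k$ from $\mu_k,\psi_k,\Upsilon_k$. Choose the characteristics so that $\theta[e_1](u)$ and $\theta[e_2](u)$ are $\vartheta(u+\rho)$ and $\vartheta(u-\rho)$, up to a constant factor that we discard. Then \eqref{eq:Z} reads
\begin{equation}\label{eq:Zrho}
Z(\rho)=\frac{\Upsilon^2}{N!}\int_{\gamma^N}\prod_{i<j}E(z_i-z_j)^2\prod_i\psi(z_i)^2\;\vartheta(u+\rho)\vartheta(u-\rho)\prod_idz_i,
\end{equation}
with $u=\mu(\A)+\sum_iz_i$. This is an even entire function of $\rho$ with the quasi-periodicity of $\theta(\rho)^2$. Unless it vanishes identically, it factorises as
\begin{equation}\label{eq:factor}
Z(\rho)=\T\,\theta(Q+\rho)\,\theta(Q-\rho),
\end{equation}
which defines $\T$ and $Q$. We call the data \emph{nondegenerate} if $Z\not\equiv0$ and $2Q\notin\Lambda$.

\begin{theorem}\label{thm:torus}
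For nondegenerate data, there is a multivalued $2\times2$ matrix $\Psi$ with $\det\Psi=1$, such that $\Psi\Phi_j^{-1}$ is holomorphic at each $a_j$ and
\[
\Psi(z+1)=\Psi(z)M_A,\qquad\Psi(z+\tau)=e^{2\pi\mathrm iQ\sigma_3}\,\Psi(z)M_B .
\]
Its monodromy and Stokes matrices do not depend on the times. The matrix $L=\Psi'\Psi^{-1}$ is meromorphic, with poles of order at most $n_j+1$ at the $a_j$ and no others. The factor $\T$ in \eqref{eq:factor} is the tau-function of this system:
\begin{equation}\label{eq:tauH}
\delta\log\T=\frac{\delta\tau}{2\pi\mathrm i}\oint_\Gamma\tfrac12\tr L^2dz
+\sum_{\rm Fuchsian}\tfrac12\res_{a_j}\tr L^2dz\;\delta\xi_j
-\sum_{\rm irregular}\res_{a_j}\tr\big(\widehat G_j^{-1}\widehat G_j'\,\delta\Theta_j\big)dz,
\end{equation}
where $\Psi\sim\widehat G_je^{\Theta_j}$.
\end{theorem}
\begin{proof}
Let $K_\rho$ be the solution of RHP \ref{rhp}. Its monodromy in $q$ along the period $\tau$ is $e^{-2\pi\mathrm i\rho}M_B$, with $M_B\in SL_2(\mathbb C)$ independent of $\rho$. Its other monodromy matrices lie in $SL_2(\mathbb C)$ and are independent of $\rho$.

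By Proposition \ref{prop:rhp}, $R_\rho=Z(\rho)K_\rho$ is entire in $\rho$. At $\rho=\mp Q$ it has no pole on the diagonal. Equations \eqref{eq:JT} and \eqref{eq:avg} give $\tr J=\partial_\rho\log Z$, so $\tr R_{\mp Q}(q,q)=-Z'(\mp Q)$. This is nonzero because the zeros of $Z$ are simple. We can therefore choose nonzero rows $r_1$ of $R_{-Q}(p,\cdot)$ and $r_2$ of $R_Q(p,\cdot)$, for a generic $p$. Let $\Psi$ be the matrix with these rows. It has the stated monodromy and local behaviour, and $\det\Psi$ is a holomorphic elliptic function, hence a constant.

Suppose that this constant is zero. Then $r_1=fr_2$, where $f\neq0$ is meromorphic with the multipliers of $\ell(-2Q,\cdot)$. So $f$ has a pole $z_0$, at which $r_2$ vanishes. If $z_0=a_j$, this means that $r_2\Phi_j^{-1}$ vanishes. For any $\rho$, the nonzero row
\[
r_2(z)\,\frac{\theta(z-z_0+\rho-Q)}{\theta(z-z_0)}
\]
has the monodromy of $K_\rho$ and no pole. This contradicts Proposition \ref{prop:rhp} when $Z(\rho)\neq0$. We may thus normalise $\det\Psi=1$, and the statements about $L$ follow.

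Put $v_1=\rho+Q$ and $v_2=\rho-Q$, with $\rho$ generic. The matrix $\Psi(p)K_\rho(p,q)\Psi(q)^{-1}$ is meromorphic in $q$, and its $i$th column has the multipliers of $\ell(v_i,\cdot)$. Its only pole modulo $\Lambda$ is $I/(p-q)$. Hence
\[
G(p,q)=\Psi(p)^{-1}\diag\big(s\,\ell(v_1,s),\,s\,\ell(v_2,s)\big)\,\Psi(q),\qquad s=q-p .
\]
We have $s\,\ell(v,s)=1+s\frac{\theta'}\theta(v)+s^2\big(\frac{\theta''}{2\theta}(v)+\eta_1\big)+O(s^3)$ and $S_B=12\eta_1$. Writing $g_i=\frac{\theta'}\theta(v_i)$ and using $\tr L=0$, we obtain
\begin{align*}
J&=\Psi^{-1}\big(L+\diag(g_1,g_2)\big)\Psi,\\
T-\tfrac16S_B&=\tfrac12\tr L^2+(g_1-g_2)L_{11}+\frac{\theta''}{2\theta}(v_1)+\frac{\theta''}{2\theta}(v_2).
\end{align*}
Let $\omega$ be the right-hand side of \eqref{eq:tauH}. Proposition \ref{prop:var} now gives
\[
\delta\log Z(\rho)=\omega+(g_1-g_2)\beta+\frac{\delta\tau}{4\pi\mathrm i}\Big(\frac{\theta''}\theta(v_1)+\frac{\theta''}\theta(v_2)\Big),
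\]
where
\[
\beta=\frac{\delta\tau}{2\pi\mathrm i}\oint_\Gamma L_{11}dz+\sum_{\rm Fuchsian}\res_{a_j}L_{11}dz\;\delta\xi_j-\sum_{\rm irregular}\res_{a_j}\big(\widehat G_j\,\delta\Theta_j\,\widehat G_j^{-1}\big)_{11}dz .
\]
Differentiating \eqref{eq:factor} with the heat equation gives the same expression, with $\delta\log\T$ in place of $\omega$ and $\delta Q$ in place of $\beta$. None of these four one-forms depends on $\rho$, whereas $g_1-g_2$ is nonconstant. Therefore $\delta Q=\beta$ and $\delta\log\T=\omega$.
\end{proof}

\subsection{Elliptic orthogonal polynomials}
A weight whose logarithmic derivative is elliptic is a constant multiple of
\begin{equation}\label{eq:w}
\w(z)=\exp\big(4\pi\mathrm ibz+2\mu_0(\log E(z-\cdot))\big),
\end{equation}
where $\mu_0$ is a distribution of the type considered above, of total mass zero. This class contains all products of powers and exponentials of elliptic functions. The coefficients $c_i$ allow jumps on $\gamma$ as well.

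\begin{corollary}\label{cor:EOP}
Let $\w$ be given by \eqref{eq:w}, and let $N=n-1$. Let $\mu$ be $\mu_0$ together with a mass $-N$ at $0$, and let $b'=-b\tau-\mu_0(\A)$. If these data are nondegenerate, then the determinant \eqref{eq:Dn} is
\[
D_n=\Upsilon^{-2}\,e^{-2\pi\mathrm ib^2\tau-4\pi\mathrm ib\mu_0(\A)}\,E(Q)^2\,\T,
\]
with $Q$ and $\T$ as in Theorem \ref{thm:torus}.
\end{corollary}
\begin{proof}
The Frobenius--Stickelberger formula states that
\begin{equation}\label{eq:FS}
\det\big(\mathcal E_i(z_j)\big)=E\Big(\sum_jz_j\Big)\prod_{i<j}E(z_i-z_j)\prod_jE(z_j)^{-N}.
\end{equation}
We have $\psi(z)^2=\w(z)e^{-4\pi\mathrm ibz}E(z)^{-2N}$, and $u+b\tau+b'=\sum_iz_i$. Andr\'eief's identity turns \eqref{eq:Zrho} into
\[
Z(0)=\Upsilon^2\,e^{2\pi\mathrm ib^2\tau+4\pi\mathrm ib\mu_0(\A)}\,\theta'(0)^2D_n,
\]
and $Z(0)=\T\,\theta(Q)^2$ by \eqref{eq:factor}.
\end{proof}

\begin{remark}
Keeping $b$ and $b'$ fixed amounts to keeping the multipliers of $\w$ fixed. The weights with given multipliers form the hypersurface $b\tau+\mu_0(\A)=-b'$ in the space of times. Away from it, $Z(0)$ is the moment determinant of the polynomials twisted by a flat line bundle. The same applies in any genus: the line bundles defining the $V_k$ move with the times.
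\end{remark}

\section{Painlev\'e VI and the zeros of the determinants}\label{sec:PVI}

In this section, we specialise to a single singular point, and then to the constant weight.

\subsection{The elliptic form of Painlev\'e VI}
Let $\psi=E^{-N}$, so that $\Upsilon=1$. Let $b,b'$ be arbitrary, and let $\gamma$ be any twisted cycle in $\mathbb T\setminus\{0\}$. The only time is $\tau$, and a dot denotes $d/d\tau$.

\begin{theorem}\label{thm:PVI}
For nondegenerate data, the zero $Q$ of \eqref{eq:Zrho} solves the elliptic form of Painlev\'e VI,
\begin{equation}\label{eq:PVI}
(2\pi\mathrm i)^2\ddot Q=N^2\wp'(2Q)=\frac{N^2}8\sum_{w\in\frac12\Lambda/\Lambda}\wp'(Q+w).
\end{equation}
With $P=2\pi\mathrm i\dot Q$, the tau-function satisfies $2\pi\mathrm i\,\dot\T/\T=P^2-N^2\wp(2Q)-2N^2\eta_1$.
\end{theorem}
\begin{proof}
We recover the Lax pair of \cite{LO,Takasaki}. Near $0$, $\Psi$ is a holomorphic invertible matrix times $z^{-N\sigma_3}$. So $L$ has a simple pole whose residue has eigenvalues $\pm N$. The entry $L_{11}$ is elliptic with at most one simple pole, and hence is a constant $P$. The multipliers of the other entries give
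\[
L_{12}=c\,\ell(-2Q,z),\qquad L_{21}=c'\ell(2Q,z),\qquad cc'=N^2 .
\]
Thus $\frac12\tr L^2=P^2+N^2(\wp(z)-\wp(2Q))$. The formula for $\T$ follows from \eqref{eq:tauH}, and $\delta Q=\beta$ gives $P=2\pi\mathrm i\dot Q$.

The matrix $\mathcal M=\dot\Psi\Psi^{-1}$ is $1$-periodic and holomorphic in the strip between $\Gamma$ and $\Gamma+\tau$. It satisfies
\[
\mathcal M(z+\tau)=P\sigma_3+e^{2\pi\mathrm iQ\sigma_3}(\mathcal M-L)(z)\,e^{-2\pi\mathrm iQ\sigma_3}.
\]
Hence $\mathcal M_{11}$ is constant in $z$, and
\[
\mathcal M_{12}=\frac c{2\pi\mathrm i}\,\ell_v(-2Q,z),\qquad \mathcal M_{21}=\frac{c'}{2\pi\mathrm i}\,\ell_v(2Q,z),
\]
where $\ell_v=\partial_v\ell$. Indeed, in each case the difference of the two sides is entire and has nontrivial multipliers. The $(1,1)$ entry of $\dot L-\mathcal M'=[\mathcal M,L]$ now reads
\[
2\pi\mathrm i\dot P=-N^2\,\partial_v\big(\ell(v,z)\ell(-v,z)\big)\big|_{v=2Q}=N^2\wp'(2Q).
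\]
The second form of \eqref{eq:PVI} is the duplication formula for $\wp'$.
\end{proof}

Now let $\w\equiv1$ and $\gamma=[\frac\tau2,\frac\tau2+1]$. For $n\geq3$ and $D_n\neq0$, there is a unique doubly periodic matrix $Y_n$ with jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\gamma$, analytic elsewhere on $\mathbb T\setminus\{0\}$, and equal to $(I+O(z))\diag(z^{-n},z^{n-2})$ at $0$ \cite[Theorem 2.1]{DLR}. The recurrence coefficient $\alpha_n$ is defined by $\det Y_n=\wp+\alpha_n$.

\begin{corollary}\label{cor:alpha}
For $n\geq3$ and $\tau$ outside a discrete set, $\alpha_n=-\wp(Q)$, where $Q$ solves \eqref{eq:PVI} with $N=n-1$. Moreover, $D_n=E(Q)^2\,\T$ and
\begin{equation}\label{eq:mean}
\wp(Q)=\frac1{N!\,D_n}\int_{\gamma^N}\wp(z_1+\dots+z_N)\,\det\big(\mathcal E_i(z_j)\big)^2\,dz_1\cdots dz_N .
\end{equation}
\end{corollary}
\begin{proof}
Take $b=b'=0$. Formula \eqref{eq:mean} follows from \eqref{eq:Zrho}, \eqref{eq:FS} and
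\[
\theta(u+\rho)\theta(u-\rho)=E(u)^2\theta(\rho)^2\big(\wp(\rho)-\wp(u)\big).
\]
For $\tau\in\mathrm i\mathbb R$, it expresses $\wp(Q)$ as the mean of $\wp$ over the line $\frac{N\tau}2+\mathbb R$, with respect to a positive density. The values of $\wp$ on that line fill one of the intervals into which the half-period values divide $\mathbb R$. The mean lies in its interior, so $2Q\notin\Lambda$. By analyticity, the data are nondegenerate outside a discrete set, and Corollary \ref{cor:EOP} gives the formula for $D_n$.

Take the branch of $\Psi$ that jumps across $\gamma$. The matrix $\diag(\ell(Q,z),\ell(-Q,z))\,\Psi(z)$ is then doubly periodic. Near $0$, it equals $z^{-1}H(z)z^{-N\sigma_3}$ with $H$ holomorphic and invertible. Multiplying it on the right by a constant diagonal matrix and on the left by a constant matrix, we obtain $Y_n$. Hence $\det Y_n=\ell(Q,z)\ell(-Q,z)=\wp(z)-\wp(Q)$.
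\end{proof}

\subsection{Zeros for the constant weight}
The Farey triangles are the images under $SL_2(\mathbb Z)$ of the ideal triangle with vertices $0,1,\infty$. They tile the upper half-plane. The determinants $D_3$ and $D_4$ are multiples of $E_2'$ and $E_2'E_4'$, where $E_2,E_4$ are the Eisenstein series. For $n=3,4$, the next theorem therefore recovers counts due to Chen and Lin \cite{CL19,CL24}.

\begin{theorem}\label{thm:zeros}
Let $\w\equiv1$ and $n\geq3$. Then $D_n(\tau)$ has no zeros on the edges of the Farey triangles, and none in the triangles with a vertex at $\infty$. In every other triangle it has exactly $\lfloor(n-1)^2/4\rfloor$ zeros, counted with multiplicity.
\end{theorem}
\begin{proof}
Let $x=\wp(z)$ and $y=\frac12\wp'(z)$. For $\sigma=\pm\frac12$, put
\[
H_k^\sigma=\det\Big(\oint_\gamma x^{i+j}y^{2\sigma}dx\Big)_{i,j=0}^{k-1}.
\]
The mixed moments vanish, so $D_n$ is a nonzero constant times $H^{-1/2}_{\lfloor N/2\rfloor+1}H^{1/2}_{\lfloor(N-1)/2\rfloor}$, with $N=n-1$. We show that $H=H_k^\sigma$ has $k(k+2\sigma)/2$ zeros in each triangle without a vertex at $\infty$, and no others. The two counts add up to $\lfloor N^2/4\rfloor$.

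An affine change of $x$ with slope $a$ multiplies $H$ by $a^\epsilon$, where $\epsilon=k(k-1)+k(3\sigma+1)$. We may therefore take $y^2=x(x-1)(x-t)$. The parameter $t$ maps the given Farey triangle conformally onto a half-plane. Exchanging $0$ and $1$ if necessary, we take this to be $\Im t>0$.

Let $I_0,I_1,I_\infty$ be the matrices of integrals along the segments $0\to t$, $t\to1$ and $1\to0$, with $y$ analytic in the Euclidean triangle they bound. Then $I_0+I_1+I_\infty=0$, and
\[
H=\det(c_0I_0+c_1I_1+c_\infty I_\infty)
\]
with real coefficients. The three segments give the cycles that vanish at the three cusps. As $\gamma$ vanishes only at the cusp $\tau=\infty$, two of the coefficients coincide exactly when $\infty$ is a vertex. The affine maps that permute $0,t,1$ cyclically also permute the three indices and the intervals $(0,1)$, $(1,\infty)$, $(-\infty,0)$. They preserve the orientation of these intervals, and they change $H$ by a constant times $t^{\epsilon}$ or $(1-t)^{\epsilon}$.

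Suppose that two coefficients coincide. By this symmetry, we may assume that $H$ is a multiple of $\det I_0$. Up to a power of $t$, this is the Hankel determinant of $(s(1-s))^\sigma(1-ts)^\sigma$ on $0<s<1$. For $\Im t\geq0$, the real part of this weight is nonnegative, and it is positive for small $s$. The moment matrix thus has positive definite real part, and $H\neq0$.

Now suppose that the coefficients are distinct. Then $H=\det(aI_0+a'I_1)$, with $a=c_0-c_\infty$ and $a'=c_1-c_\infty$ nonzero. As $t\to0$ in the closed half-plane, the entries of $I_0$ tend to zero and those of $I_1$ tend to a constant times
\[
\int_0^1x^{i+j+2\sigma}(1-x)^\sigma dx .
\]
The exception is the $(0,0)$ entry for $\sigma=-\frac12$, which is bounded in $I_0$ and grows like $\log t$ in $I_1$. By positivity of the limiting moments, $H\sim C$ or $H\sim C\log t$ with $C\neq0$. By symmetry, the variation of $\arg H$ tends to $0$ along small semicircles around $0$ and $1$, and to $\epsilon\pi$ along a large semicircle.

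For $0<t<1$, we have $I_0=\varsigma P_0$ and $I_1=\varsigma e^{\pi\mathrm i\sigma}P_1$, where $\varsigma$ is a constant and $P_0,P_1$ are positive definite. The phase arises because $\arg(x-t)$ increases by $\pi$ as $x$ passes below $t$. If $b_1,\dots,b_k>0$ are the eigenvalues of $P_0^{-1}P_1$, then
\[
H=\varsigma^k\det P_0\prod_{i=1}^k\big(a+2\mathrm i\sigma a'b_i\big)\neq0 .
\]
The limits above show that every $b_i$ tends to $\infty$ as $t\to0$. Symmetrically, every $b_i$ tends to $0$ as $t\to1$. So $\arg H$ varies along $(0,1)$ by
\[
-\pi\sigma k\,\sgn\big((c_0-c_\infty)(c_1-c_\infty)\big).
\]
The other two intervals contribute the cyclic permutations of this expression. Of the three signs, exactly one is negative, namely the one in which the middle coefficient is subtracted. The real line therefore contributes $-\pi\sigma k$. By the argument principle, the number of zeros is $\frac12(\epsilon-\sigma k)=\frac12k(k+2\sigma)$.
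\end{proof}

In particular, the EOPs of all degrees exist whenever $|\tau-m-\frac12|\geq\frac12$ for every $m\in\mathbb Z$. For each $n\geq3$, the zeros of $D_n$ accumulate at every point of the real line.

\appendix
\section{Theta functions and variational formulas}\label{app}

We follow \cite{Fay}. Fix a canonical homology basis, with normalised holomorphic differentials $d\A$ and period matrix $\Omega$. For $e=(e',e'')$,
\[
\theta[e](u)=\sum_{n\in\mathbb Z^g}\exp\big(\pi\mathrm i(n+e')^T\Omega(n+e')+2\pi\mathrm i(n+e')^T(u+e'')\big).
\]
A variation of $\Omega$ changes this function by $\frac1{4\pi\mathrm i}\sum_{a,b}\delta\Omega_{ab}\,\partial_a\partial_b\theta[e]$. This is the heat equation.

The prime form is an antisymmetric $(-\frac12,-\frac12)$-differential that vanishes only on the diagonal. Up to sign, it is invariant along the $A$-cycles and acquires the factor $\exp(-\pi\mathrm i\Omega_{aa}-2\pi\mathrm i(\A_a(p)-\A_a(q)))$ along the $a$th $B$-cycle in $p$. In the coordinate $x$,
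\begin{equation}\label{eq:Eexp}
\frac{E(p,q)}{x_p-x_q}=1-\frac{S_B(q)}{12}(x_p-x_q)^2+O\big((x_p-x_q)^3\big).
\end{equation}
On the torus, $E(p,q)=\theta(p-q)/\theta'(0)$. With $\eta_1=\zeta(\frac12)$, we have $\theta'''(0)/\theta'(0)=-6\eta_1$, $S_B=12\eta_1$ and $\wp=-(\theta'/\theta)'-2\eta_1$.

\begin{lemma}\label{lem:rauch}
Let $(\partial,\mathcal R)$ be as in the proof of Proposition \ref{prop:var}, and let $\omega_{pq}(s)=\partial_s\log\big(E(s,p)/E(s,q)\big)$. In case (T), let $p,q$ lie between $\Gamma$ and $\Gamma+\tau$. Then, at fixed $x_p$ and $x_q$,
\begin{gather*}
\partial\Omega=2\pi\mathrm i\,\mathcal R(\A'\A'^Tdx),\qquad
\partial\big(\A(p)-\A(q)\big)=\mathcal R(\A'\omega_{pq}\,dx),\\
\partial\log E(p,q)=-\tfrac12\mathcal R(\omega_{pq}^2\,dx).
\end{gather*}
\end{lemma}
\begin{proof}
In case (S), let $B=\partial_p\partial_q\log E$. The Rauch formulas \cite{Korotkin,KK04,KK06} consist of the first identity together with
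\[
\partial\A'(p)=\res_{r_l}\A'B(\cdot,p)\,dx,\qquad \partial B(p,q)=\res_{r_l}B(\cdot,p)B(\cdot,q)\,dx .
\]
Integrating the formula for $\A'$ gives the second identity. Integrating the formula for $B$ in both variables gives
\[
\partial\log\frac{E(p,p')E(q,q')}{E(p,q')E(q,p')}=\res_{r_l}\omega_{pq}\,\omega_{p'q'}\,dx .
\]
Letting $p'\to p$ and $q'\to q$ gives the third identity.

In case (T), the first identity is trivial. The second says that $\oint_\Gamma\omega_{pq}\,dz=0$, which holds because $\oint_\Gamma\frac{\theta'}\theta(z-p)\,dz$ is independent of $p$ in the strip. For the third, integrate the addition formula
\[
\Big(\omega_{pq}(z)+\frac{\theta'}\theta(p-q)\Big)^2=\wp(z-p)+\wp(z-q)+\wp(p-q)
\]
over $\Gamma$. By the heat equation, this gives
\[
\oint_\Gamma\omega_{pq}^2\,dz=-6\eta_1-\frac{\theta''}\theta(p-q)=-4\pi\mathrm i\,\partial_\tau\log E(p,q).\qedhere
\]
\end{proof}

\end{document}
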